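\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\Ob}{\overline\Omega}
\newcommand{\Yb}{\overline Y}
\newcommand{\cU}{\mathcal U}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator*{\osc}{osc}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\allowdisplaybreaks

\title[Singular Abreu equations with natural boundary conditions]{The monopolist's problem and singular Abreu equations with natural boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

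\begin{document}

\begin{abstract}
Singular Abreu equations were introduced to approximate the Rochet--Chon\'e monopolist's problem. The existing schemes treat a modified problem, in which Dirichlet data replace the participation constraint. We treat the original problem, in every dimension. This leads to a singular Abreu equation with natural boundary conditions: neither the solution nor its Hessian determinant is prescribed on the boundary. We solve it on every bounded convex domain, and obtain a unique classical solution on smooth uniformly convex domains. The solution is a feasible mechanism whose profit is within $(n+1)\e$ of the optimum, and the constant $n+1$ is sharp. Existence, interior smoothness and convergence hold more generally for the non-negatively cross-curved screening problems of Figalli, Kim and McCann. The determinant bounds come from an $L^\infty$ estimate for the linearized transport problem which does not depend on the target density.
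\end{abstract}

\maketitle

\section{Introduction}

\subsection{Singular Abreu equations and the monopolist's problem}
Let $\Omega\subset\R^n$, $n\ge2$, be a bounded convex domain of buyers' types, distributed with a probability density $\gamma$. In the model of Rochet and Chon\'e \cite{RC}, a monopolist with production cost $c$ minimizes
\begin{equation}\label{RC}
\Phi(u)=\int_\Omega\big[c(Du)-x\cdot Du+u\big]\gamma\,dx
\quad\text{among convex functions } u\ge\varphi .
\end{equation}
The inequality $u\geq\varphi$ is the participation constraint. The standard choices are $\varphi=0$ and $c(y)=|y|^q/q$ with $q>1$.

A way to handle the convexity constraint is to add the barrier $-\e\int\log\det D^2u$. This was done numerically in \cite{BCMO}, and by Carlier and Radice \cite{CR} for Lagrangians independent of $Du$. For \eqref{RC} one gets Abreu's equation \cite{Ab} with a right hand side containing $D^2u$, which Le \cite{L1,L2} called a singular Abreu equation. He proved solvability and convergence in the plane for quadratic costs, and Le and Zhou \cite{LZ} reached all $q>1$. Higher dimensions were then settled by Kim, Le, Wang and Zhou \cite{KLWZ}, Le \cite{L3} and Kim \cite{K}. See \cite{CGLWZ} for the latest form of the underlying linear theory, which goes back to Caffarelli and Guti\'errez \cite{CG}.

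These approximation results concern a variant of \eqref{RC}. The constraint $u\ge\varphi$ is dropped, and $u$ is required to have a convex extension equal to $\varphi$ outside $\Omega$. One can then work with the second boundary value problem on a larger domain. There $u$ and $\det D^2u$ are given on the boundary, and the maximum principle carries the determinant bounds inside. But the variant is a different problem. For example, when $\varphi=0$ its only competitor is $u=0$. In \eqref{RC} the boundary values of $u$ are unknown, and there are no boundary data for the determinant.

This paper solves the approximation problem for \eqref{RC} itself, and for the more general screening problems of Carlier \cite{Ca} and Figalli, Kim and McCann \cite{FKM1}.

\subsection{Solvability of the natural boundary value problem}
Let $\Omega,Y\subset\R^n$ be bounded domains of types and of products. The value of product $y$ to type $x$ is $b(x,y)$, where $b$ is smooth near $\Ob\times\Yb$. We assume the following throughout.
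\begin{itemize}
\item[(B1)] For $(x_0,y_0)\in\Ob\times\Yb$, the maps $x\mapsto b_y(x,y_0)$ and $y\mapsto b_x(x_0,y)$ are diffeomorphisms of $\Ob$ and $\Yb$ onto their images, and they send $\Omega$ and $Y$ to convex sets. We call them the \emph{charts} at $y_0$ and at $x_0$.
\item[(B2)] For $x_0,x_1\in\Ob$ and $y_0,y_1\in\Yb$, the function $b(\cdot,y_1)-b(\cdot,y_0)$ is convex in the chart at $y_0$, and $b(x_1,\cdot)-b(x_0,\cdot)$ is convex in the chart at $x_0$.
\item[(B3)] Either $b(x,y)=x\cdot y$, or $\p\Omega$ and $\p Y$ are smooth and the convex sets in (B1) are uniformly convex.
\item[(B4)] The functions $\gamma,\varphi$ on $\Ob$ and $c$ on $\Yb$ are Lipschitz, $\min\gamma>0$, and $\int_\Omega\gamma=1$.
\end{itemize}
Condition (B2) is non-negative cross-curvature. For $b=x\cdot y$, conditions (B1)--(B3) say only that $\Omega$ and $Y$ are convex, so cubes are allowed. Other examples are given in \cite{FKM1}.

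Let $\cU$ be the set of $b$-convex functions, that is, of functions $u(x)=\max_{y\in\Yb}[b(x,y)-v(y)]$ on $\Ob$ with $v\in C(\Yb)$. Under (B1), the set $\cU$ is convex if and only if (B2) holds \cite{FKM1}. For $u\in\cU$ define the price $u^*$, the allocation $T=T_u$ and the distribution of products $\rho_u$ by
\[
u^*(y)=\max_{x\in\Ob}[b(x,y)-u(x)],\qquad Du(x)=b_x(x,Tx)\ \text{ a.e.},\qquad \rho_u=T_\#(\gamma\,dx).
\]
The monopolist's problem is to minimize
\begin{equation}\label{J}
J(u)=\int_\Omega\big[c(Tx)-b(x,Tx)+u\big]\gamma\,dx=\int_{\Yb}(c-u^*)\,d\rho_u
\quad\text{over } \cU_\varphi=\{u\in\cU:\ u\ge\varphi\}.
\end{equation}
For $\e>0$ we minimize instead, over the same set,
\begin{equation}\label{Je}
J_\e(u)=J(u)+\e\Ent(\rho_u)+\frac\e n\int_\Omega\Big(\frac{\e}{u-\varphi}\Big)^n\gamma\,dx .
\end{equation}
Here $\Ent(\rho)=\int\rho\log\rho\,dy$ if $\rho$ has a density, and $\Ent(\rho)=+\infty$ otherwise. Put
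\[
W=W_u=D^2u-b_{xx}(x,T),\qquad w=\frac{\gamma\,|\det b_{xy}(x,T)|}{\det W},\qquad
\lambda=\Big(\frac{\e}{u-\varphi}\Big)^{n+1}.
\]
When $W>0$ we have $w=\rho_u\circ T$, so the entropy is a weighted log-determinant barrier. Write $(W^{ij})=W^{-1}$ and $G=b_{yx}^{-1}(Dc-b_y)$, evaluated at $(x,Tx)$. Formally, a minimizer solves
\begin{equation}\label{sys}
\left\{
\begin{alignedat}{2}
\e D_i\big(\gamma W^{ij}D_j\log w\big)&=-\Div(\gamma G)+\gamma(1-\lambda)&\quad&\text{in }\Omega,\\
T(\Omega)&=Y,\\
\big(\e W^{ij}D_j\log w+G^i\big)\nu_i&=0&&\text{on }\p\Omega .
\end{alignedat}\right.
\end{equation}
For $b=x\cdot y$, with $(U^{ij})$ the cofactor matrix of $D^2u$, this is the singular Abreu equation
\begin{equation}\label{sysRC}
\left\{
\begin{alignedat}{2}
\e D_i(U^{ij}D_jw)&=-\Div\big(\gamma(Dc(Du)-x)\big)+\gamma(1-\lambda)&\quad&\text{in }\Omega,\\
w&=\gamma\,(\det D^2u)^{-1}&&\text{in }\Omega,\\
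Du(\Omega)&=Y,\\
\e U^{ij}D_jw\,\nu_i&=-\gamma\,(Dc(Du)-x)\cdot\nu&&\text{on }\p\Omega .
\end{alignedat}\right.
\end{equation}
As in \cite{LZ} and \cite[Lemma 2.1]{KLWZ}, the singular term can be absorbed into the unknown. The function
\begin{equation}\label{V}
V=(u^*-c)\circ T-\e\log w
\end{equation}
satisfies $W^{-1}DV=-G-\e W^{-1}D\log w$. So the weak form of the first and last lines of \eqref{sys} is
\begin{equation}\label{weak}
\int_\Omega W^{ij}D_iVD_j\zeta\,\gamma\,dx=\int_\Omega(1-\lambda)\zeta\,\gamma\,dx
\qquad\text{for all }\zeta\in C^1(\R^n).
\end{equation}

\begin{thm}[Solvability of the natural boundary value problem]\label{main}
For every $\e>0$, the functional $J_\e$ has a minimizer in $\cU_\varphi$. There is $\alpha\in(0,1)$ such that every minimizer $u$ has the following properties.
\begin{itemize}
\item[(i)] $u\in C^{1,\alpha}(\Ob)$ and $u>\varphi$ on $\Ob$. The map $T:\Ob\to\Yb$ is a homeomorphism, and $\log\rho_u\in C^\alpha(\Yb)$.
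\item[(ii)] $u\in C^{2,\alpha}_{\rm loc}(\Omega)$, $W>0$ in $\Omega$, $V\in C^{1,\alpha}_{\rm loc}(\Omega)$, and \eqref{weak} holds with absolutely convergent integrals.
\item[(iii)] If $\gamma,c,\varphi$ are of class $C^{k,\beta}$, where $k\ge1$ and $0<\beta<1$, then $u\in C^{k+2,\beta}_{\rm loc}(\Omega)$.
\end{itemize}
The minimizer is unique if, for each $x$, the function $c-b(x,\cdot)+\e\log|\det b_{xy}(x,\cdot)|$ is convex in the chart at $x$. In particular it is unique if $b=x\cdot y$ and $c$ is convex.
\end{thm}

\begin{thm}[Global regularity]\label{global}
Let $b=x\cdot y$, and let $\Omega$ and $Y$ be smooth and uniformly convex. Let $\gamma,c,\varphi$ be of class $C^{k,\beta}$ up to the boundary, where $k\ge1$ and $0<\beta<1$. Then every minimizer of $J_\e$ is a uniformly convex solution of \eqref{sysRC} in $C^{k+2,\beta}(\Ob)$. If $c$ is convex, the minimizer is the only uniformly convex solution in $C^3(\Ob)$ with $u>\varphi$ on $\Ob$.
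\end{thm}

Both theorems are proved in Section \ref{sec3}. We do not estimate $w$ by the maximum principle. We take the distribution of products $\rho$ as the unknown and recover $u$ by optimal transport. The derivative of $J_\e-\e\Ent$ with respect to $\rho$ is $c-u^*+V$, where $V$ solves the linear Neumann problem \eqref{weak}. The main point is that this solution is bounded \emph{independently of $\rho$} (Proposition \ref{Linfty}). Minimality then forces $\log\rho$ to be bounded, which is the Hessian determinant estimate. With this bound, $V$ is H\"older continuous up to the boundary (Proposition \ref{Holder}), and minimality passes this property to $\log\rho$.

\subsection{Approximation of optimal mechanisms}
The minimizers of $J_\e$ satisfy both constraints of \eqref{J} exactly. They are also nearly optimal.

\begin{thm}\label{approx}
Let $u_\e$ minimize $J_\e$.
\begin{itemize}
\item[(i)] Every sequence $\e\to0$ has a subsequence along which $u_\e$ converges uniformly on $\Ob$ to a minimizer of \eqref{J}.
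\item[(ii)] Suppose that $c-b(x,\cdot)$ is convex in the chart at $x$, for each $x$. Then
\begin{equation}\label{gap}
0\le J(u_\e)-\min_{\cU_\varphi}J\le(n+1+K)\,\e ,
\end{equation}
where $K$ depends only on $b,\Omega,Y$. If $b=x\cdot y$, then $K=0$, and $n+1$ cannot be replaced by a smaller constant depending only on $n$.
\end{itemize}
\end{thm}

The hypothesis in (ii) holds for the $b^*$-convex costs of \cite{FKM1}. For the Rochet--Chon\'e model, the restriction to a bounded set of products is harmless, and we obtain the following.

\begin{cor}[The Rochet--Chon\'e model with $q$-power cost]\label{corRC}
Let $\Omega\subset\R^n$ be a bounded convex domain, let $\gamma,\varphi$ be as in {\rm(B4)} with $\varphi$ convex, and let $c(y)=|y|^q/q$ with $q>1$. Take $b=x\cdot y$ and $Y=B_R$ with $R\ge R_0(q,\Omega,\varphi)$. Then \eqref{RC} has a unique minimizer $u_0\in W^{1,q}(\Omega)$, and for $0<\e\le1$,
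\[
0\le\Phi(u_\e)-\Phi(u_0)\le(n+1)\e,\qquad
\|Du_\e-Du_0\|_{L^s(\Omega)}\le C\e^{1/s}\quad\text{if }s\ge\max\{2,q\}.
\]
If also $s>n$, then $\|u_\e-u_0\|_{L^\infty(\Omega)}\le C\e^{1/s}$. The constant $C$ does not depend on $\e$.
\end{cor}

\begin{rem}
Suppose that $\Omega$ is smooth and uniformly convex and that $\gamma,\varphi$ are smooth. By Theorem \ref{global}, the function $u_\e$ of Corollary \ref{corRC} is the unique solution of \eqref{sysRC}. For some $\beta>0$ it lies in $C^{3,\beta}(\Ob)$ if $q<2$ and in $C^{4,\beta}(\Ob)$ if $q\ge2$. These are the classes found in \cite{LZ} for the second boundary value problem. Our regularity estimates depend on $\e$. For non-bilinear $b$ we do not prove more than $C^{1,\alpha}$ regularity of $u$ at the boundary.
\end{rem}

\noindent\textbf{Notation.} Repeated indices are summed. The outer unit normals to $\p\Omega$ and $\p Y$ are $\nu$ and $\nu^*$. The matrix $b_{xy}$ has entries $b_{x_iy_k}$, and $b_{yx}$ is its transpose. We write $\mu=\gamma\,dx$. When $T$ is a homeomorphism, we identify points, sets and functions on $\Ob$ and on $\Yb$ through $y=Tx$.

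Section \ref{sec2} contains the estimates for the linearized equation. Section \ref{sec3} proves Theorems \ref{main} and \ref{global}. Section \ref{sec4} proves Theorem \ref{approx} and Corollary \ref{corRC}.

\section{The $b$-transform and the linearized equation}\label{sec2}

\subsection{Facts from optimal transport}
We call $(\Omega,Y,\gamma,\rho)$ \emph{regular} if the boundaries are smooth, the convex sets in (B1) are uniformly convex, and $\gamma,\rho$ are smooth positive probability densities on $\Ob,\Yb$. Condition (B2) implies the weak Ma--Trudinger--Wang condition. We use three known results.

\begin{itemize}
\item[(F1)] The set $\cU$ is closed in $C(\Ob)$. Its elements are uniformly Lipschitz and semiconvex. Each probability measure $\rho$ on $\Yb$ equals $\rho_u$ for a \emph{potential} $u\in\cU$, unique up to a constant. Weak convergence of $\rho$ is equivalent to uniform convergence of the potentials modulo constants. Potentials are also stable when the source measure converges. See \cite[Chapters 5 and 10]{V}.
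\item[(F2)] In the regular case, $u\in C^\infty(\Ob)$, $W>0$ on $\Ob$, and $T:\Ob\to\Yb$ is a diffeomorphism. Up to constants, $u$ is the only smooth solution with $W>0$ of $w=\rho\circ T$, $T(\Omega)=Y$. See \cite[Theorems 1.1--1.3]{TW}.
\item[(F3)] If $\log\gamma$ and $\log\rho$ are H\"older continuous and $T$ is a homeomorphism, then $u\in C^{2,\alpha}_{\rm loc}(\Omega)$ for some $\alpha>0$, and $W>0$. The local bounds are uniform when the H\"older norms and the moduli of continuity of $T^{\pm1}$ are. See \cite{C1} for $b=x\cdot y$, and \cite[Remark 4.1]{LTW} with \cite[Theorem 2.1]{FKM2} in general. If $b=x\cdot y$ and the domains are smooth and uniformly convex, then $u\in C^{2,\alpha}(\Ob)$ \cite{C3}.
\end{itemize}
The linearization of the problem in (F2) is a uniformly elliptic Neumann problem. By the implicit function theorem, the potential of mean zero therefore depends smoothly on $t$ along a segment $\rho+t\sigma$ of smooth positive densities. By (F1), $J$ is continuous on $\cU$.

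We also record two elementary facts. Second differences in (B2) show that $b_{xx}(x,\cdot)$ is convex, as a symmetric matrix, in the chart at $x$. Likewise $b_{yy}(\cdot,y)$ is convex in the chart at $y$. For $u,v\in\cU$, the point $T_{(1-s)u+sv}(x)$ moves along a segment in the chart at $x$. Hence, with Hessians in the sense of Aleksandrov,
\begin{equation}\label{concave}
W_{(1-s)u+sv}\ge(1-s)W_u+sW_v,\qquad W_u,W_v\ge0\qquad\text{a.e.}
\end{equation}
Second, if $u\in\cU$ and $\det W_u>0$ a.e., then
\begin{equation}\label{entropy}
\Ent(\rho_u)=\int_\Omega\log\frac{\gamma\,|\det b_{xy}(x,T_u)|}{\det W_u}\,d\mu .
\end{equation}
Indeed, $T_u$ has the invertible approximate differential $b_{xy}^{-1}W_u$ a.e., so $\rho_u$ has a density by the area formula. Almost every $y$ has at most one preimage $x$, because $Du^*(y)=b_y(x,y)$ where $u^*$ is differentiable. Thus $\rho_u\circ T_u=w$ a.e.

\subsection{The dual equation and a uniform bound}
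\emph{For the rest of this section the data are regular and $u$ is the potential.} Universal constants depend only on $n$, $b$, $\|\log\gamma\|_{C^{0,1}}$ and the domains. They do not depend on $\rho$. If $b=x\cdot y$, they depend on the domains only through the radii of balls containing them and contained in them. Set
\[
Lv=\gamma^{-1}D_i(\gamma W^{ij}D_jv),\qquad \langle\nabla v,\nabla z\rangle=W^{ij}D_ivD_jz,\qquad M=D^2u^*-b_{yy}(T^{-1}y,y).
\]
Differentiating $Du=b_x$ and $Du^*=b_y$ gives
\begin{equation}\label{DT}
DT=b_{xy}^{-1}W,\qquad D(T^{-1})=b_{yx}^{-1}M,\qquad M=b_{yx}W^{-1}b_{xy},\qquad \det M=\frac{\rho\,|\det b_{xy}|}{\gamma}.
\end{equation}
In the variable $y$, with $(M^{kl})=M^{-1}$, we thus have $Lv=\rho^{-1}\p_k(\rho M^{kl}\p_lv)$. The \emph{Neumann condition} $W^{ij}D_iv\,\nu_j=0$ becomes $M^{kl}\p_kv\,\nu^*_l=0$.

Let $X(y,\xi)$ be the solution $x$ of $b_y(x,y)=\xi$, and put
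\[
A(y,\xi)=b_{yy}(X,y),\qquad\Theta(y,\xi)=\log\frac{\gamma(X)}{|\det b_{xy}(X,y)|}.
\]
Finally let
\[
d_x(y)=d(x,y)=u(x)+u^*(y)-b(x,y)\ge0 .
\]
This function is universally bounded and Lipschitz, and $d(x,Tx)=0$. By (B2), $d(\cdot,y)$ is convex in the chart at $y$, being a supremum of convex functions.

\begin{lem}\label{dual}
For $v\in C^2(Y)$, with $A$ and $\Theta$ differentiated at $\xi=Du^*(y)$,
\begin{equation}\label{nondiv}
Lv=M^{kl}\big(\p_{kl}v-A_{kl,\xi_m}\p_mv\big)+\Theta_{\xi_m}\p_mv .
\end{equation}
For each $a\in\Ob$ we have $Ld_a\le C_0$ in $Y$, with $C_0$ universal, and $M^{kl}\p_kd_a\,\nu_l^*\ge0$ on $\p Y$. The last inequality is strict if $a\in\Omega$.
\end{lem}

\begin{proof}
Near a point of $Y$, let $X_s(y)=X(y,Du^*+sDv)$ and $\rho_s=\gamma(X_s)|\det DX_s|$. Differentiating $b_y(X_s,y)=Du^*+sDv$ in $y$ gives
\[
\log\rho_s=\log\det\big[D^2u^*+sD^2v-A(y,Du^*+sDv)\big]+\Theta(y,Du^*+sDv).
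\]
The derivative at $s=0$ is the right hand side of \eqref{nondiv}. On the other hand, at $s=0$ we have $\p_sX_s=b_{yx}^{-1}Dv=DX_0\,M^{-1}Dv$. To first order, $X_s$ is therefore $X_0$ composed with the flow of $M^{-1}Dv$. So $\p_s\rho_s=\Div(\rho M^{-1}Dv)$ at $s=0$, and \eqref{nondiv} follows.

Let $\xi_a=b_y(a,y)$. Then $Dd_a=\xi-\xi_a$ and $D^2d_a=M+A(y,\xi)-A(y,\xi_a)$. Hence
\[
Ld_a=n-M^{kl}\big[A(y,\xi_a)-A(y,\xi)-A_\xi(y,\xi)(\xi_a-\xi)\big]_{kl}+\Theta_\xi\cdot(\xi-\xi_a).
\]
The bracket is nonnegative because $A$ is convex in $\xi$. This gives $Ld_a\le C_0$.

Fix $y\in\p Y$. The map $y'\mapsto b_y(T^{-1}y',y)$ is a diffeomorphism of $\Yb$ onto the convex set $b_y(\Ob,y)$. It sends $y$ to $\xi$, with differential $M$ there. So $M^{-1}\nu^*$ is an outer normal to this convex set at $\xi$, and the boundary inequalities follow.
\end{proof}

The next lemma is a sliding argument of Aleksandrov--Bakelman--Pucci type, as in \cite{S,L4}. The boundary inequality just proved keeps the contact points away from $\p Y$.

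\begin{lem}\label{contact}
Let $v\in C^2(\Yb)$ satisfy the Neumann condition. Let $E\subset\Omega$ and $F\subset\Yb$ be Borel sets, with $Lv\le1$ on $F\cap Y$. Suppose that for each $a\in E$, the function $d_a+v$ has a local minimum relative to $\Yb$ at a point of $F$. Then $\mu(E)\le C\int_F\rho\,dy$, with $C$ universal.
\end{lem}

\begin{proof}
On $\p Y$ the vector $M^{-1}\nu^*$ points strictly outward, and the derivative of $d_a+v$ along it is positive. So each of the minimum points $y$ lies in $Y$, and there
\[
a=\Xi(y):=X\big(y,Du^*(y)+Dv(y)\big).
\]
The map $\Xi$ is $C^1$ on the open set $O=\{y\in Y: Du^*+Dv\in b_y(\Omega,y)\}$, and
\[
b_{yx}(\Xi,y)\,D\Xi=H:=D^2u^*+D^2v-b_{yy}(\Xi,y).
\]
Let $F'=\{y\in F\cap O:H(y)\ge0\}$. Then $E\subset\Xi(F')$. For $y\in F'$ and $a=\Xi(y)$, the function $d_a+v$ has zero gradient and Hessian $H$ at $y$. By Lemma \ref{dual},
\[
\tr(M^{-1}H)=L(d_a+v)\le C_0+1 .
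\]
Thus $|\det D\Xi|\le C\det H\le C\det M\le C\rho$ on $F'$. The area formula concludes the proof.
\end{proof}

For $x,x_0\in\Ob$ and $h>0$, define
\[
\delta(x,x_0)=d(x,Tx_0),\qquad S(x_0,h)=\{x\in\Ob:\delta(x,x_0)<h\}.
\]
The section $S(x_0,h)$ is convex in the chart at $Tx_0$. It may meet $\p\Omega$.

\begin{lem}\label{poincare}
Let $S=S(x_0,h)$, let $N\ge1$, and let $v\in C^1(\overline S)$ have $\mu$-average $v_S$ on $S$. Then, with $C$ universal,
\[
\mu(S(x_0,Nh))\le CN^n\mu(S),\qquad\int_S|v-v_S|^2\,d\mu\le Ch\int_S|\nabla v|^2\,d\mu .
\]
\end{lem}

\begin{proof}
Work in the chart $\xi$ at $y_0=Tx_0$, where $\mu$ is comparable to Lebesgue measure. The function $\psi=d(\cdot,y_0)$ is convex and vanishes at $x_0$. So $S(x_0,Nh)$ lies in the $N$-fold dilate of $S$ about $x_0$. This is the first inequality.

For $x'\in\Omega$ and $y'=Tx'$, the difference $\psi-d(\cdot,y')=b(\cdot,y')-b(\cdot,y_0)+\text{const}$ is convex in $\xi$. The function $d(\cdot,y')$ has a critical point at $x'$, with Hessian $W$ in the variable $x$. Hence $D^2_\xi\psi\ge(D_\xi x)^tW(D_\xi x)$, and so $(D_\xi^2\psi)^{-1}D_\xi v\cdot D_\xi v\le|\nabla v|^2$. The Brascamp--Lieb inequality \cite{BL} on the convex set $S$ reads
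\[
\inf_{t\in\R}\int_S|v-t|^2e^{-\psi/h}\,d\xi\le h\int_S(D_\xi^2\psi)^{-1}D_\xi v\cdot D_\xi v\;e^{-\psi/h}\,d\xi .
\]
Since $e^{-1}\le e^{-\psi/h}\le1$ on $S$, the second inequality follows.
\end{proof}

\begin{prop}[Uniform bound]\label{Linfty}
Let $v\in C^2(\Ob)$ satisfy the Neumann condition, $|Lv|\le1$ and $\int v\,d\mu=0$. Then
\[
\|v\|_{L^\infty}+\int_\Omega|\nabla v|^2\,d\mu\le C,
\]
where $C$ is universal. In particular, $C$ does not depend on $\rho$.
\end{prop}

\begin{proof}
The whole of $\Ob$ is a section of height $h_0=1+\max d$. Lemma \ref{poincare} gives
\[
\|v\|_{L^2(\mu)}^2\le C\int|\nabla v|^2d\mu=-C\int v\,Lv\,d\mu\le C\|v\|_{L^2(\mu)} .
\]
So the energy and the $L^2$ norm are bounded. For each $a\in\Omega$, the minimum of $d_a+v$ is attained in $F=\{v\le\min v+h_0\}$. By Lemma \ref{contact}, $\int_F\rho\,dy\ge1/C$. With the $L^2$ bound, this gives $\min v\ge-C$. The same argument applies to $-v$.
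\end{proof}

\subsection{H\"older estimates up to the boundary}
\emph{In this subsection $|\log\rho|\le\Lambda$, and constants may also depend on $\Lambda$.} Then $|T(E)|$ is comparable to $|E|$ for all Borel sets $E$.

We first prove an engulfing property. For $b=x\cdot y$, results of this kind are due to Caffarelli \cite{C2,C3}; see also \cite{JS}. For general $b$, the interior version is in \cite{FKM2}.

\begin{lem}\label{engulf}
There is $\kappa\ge1$ such that $\delta(x_2,x_1)<\kappa h$ whenever $x_1,x_2\in S(x_0,h)$. In particular, $\delta(x_0,x_1)\le\kappa\,\delta(x_1,x_0)$ for all $x_0,x_1\in\Ob$.
\end{lem}

\begin{proof}
Let $y_i=Tx_i$ and $Q=\{x\in\Ob:d(x,y_0)\le2h\}$. For $y\in\Yb$ put
\[
m_y(x)=d(x,y_0)-d(x,y),\qquad\ell_y(x)=m_y(x)-m_y(x_1).
\]
By (B2), $m_y$ is convex in $x$ in the chart at $y_0$, and $\ell_y(x)$ is convex in $y$ in the chart at $x_1$. Also $m_y\le2h$ on $Q$, $m_{Tx}(x)\ge0$, and $\ell_{y_0}=0$. So the set
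\[
P=\{y\in\Yb:\ \ell_y\le6h\text{ on }Q\}
\]
is convex in the chart at $x_1$, and it contains $y_0$ and $y_1$.

Let $Q'=\frac13(x_1+x_2+Q)\subset Q$, formed in the chart at $y_0$. If $x\in Q'$ and $y=Tx$, then $m_y(x)\ge0$, so convexity gives $m_y(x_1),m_y(x_2)\ge-4h$. Hence
\begin{equation}\label{TQ}
T(Q')\subset P,\qquad\ell_y(x_2)\ge-6h\quad\text{for }y\in T(Q').
\end{equation}

Next let $P'=y_0+\frac16(P-y_0)$, formed in the chart at $x_1$, and let $y\in P'$. Then $\ell_y\le h$ on $Q$. If $d(x,y_0)=2h$, it follows that
\[
d(x,y)-d(x_1,y)=2h-d(x_1,y_0)-\ell_y(x)>0 .
\]
The set $\{d(\cdot,y)\le d(x_1,y)\}$ therefore misses $\{d(\cdot,y_0)=2h\}$. It is connected, being convex in the chart at $y$, and it contains $x_1$ and $T^{-1}y$. So $T^{-1}y\in Q$. We conclude that
\[
|P|\le C|P'|\le C|Q|\le C|Q'|\le C|T(Q')| .
\]

Thus, in the chart at $x_1$, the set $T(Q')$ fills a fixed fraction of $P$. For a fixed $s<1$ close to $1$, it must meet $(1-s)y_1+sP$. By \eqref{TQ} and convexity,
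\[
-6h\le(1-s)\,\ell_{y_1}(x_2)+6h .
\]
Since $\ell_{y_1}(x_2)\le h-d(x_2,y_1)$, we obtain $d(x_2,y_1)\le Ch$. For the last assertion, take $x_2=x_0$ and let $h\downarrow\delta(x_1,x_0)$.
\end{proof}

The step from engulfing to H\"older continuity of the map follows the idea of \cite{FM}.

\begin{lem}\label{biHolder}
There are $\alpha>0$ and $C$ such that $\|T\|_{C^\alpha(\Ob)}+\|T^{-1}\|_{C^\alpha(\Yb)}\le C$.
\end{lem}

\begin{proof}
Fix $x_0$ and $y_0=Tx_0$. Let $x_t$, $0\le t\le1$, be a segment from $x_0$ in the chart at $y_0$, and let $\psi(t)=d(x_t,y_0)$. For fixed $t\in(0,1)$, the convex function $m(s)=\psi(s)-d(x_s,Tx_t)$ touches $\psi$ from below at $s=t$. Hence $-\delta(x_0,x_t)=m(0)\ge\psi(t)-t\psi'(t)$. By Lemma \ref{engulf}, $t\psi'\ge(1+1/\kappa)\psi$. So $\psi(t)\le\psi(1)t^{1+1/\kappa}$.

Let the endpoint of the segment range over $\Omega$. We see that for $h=h_0t^{1+1/\kappa}$, the section $S(x_0,h)$ contains a Euclidean ball of radius $\theta t$, with $\theta>0$ fixed. Let $x\in S(x_0,h)$ and $g=b(\cdot,Tx)-b(\cdot,y_0)$. Up to a constant, $g=\delta(\cdot,x_0)-\delta(\cdot,x)$. So the oscillation of $g$ on the ball is at most $Ch$, by Lemma \ref{engulf}. On the other hand, (B1) and the smoothness of $b$ give
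\[
|Dg|\ge C^{-1}|Tx-y_0|,\qquad|D^2g|\le C|Tx-y_0| .
\]
If $\theta$ is small, the oscillation is therefore at least $C^{-1}t|Tx-y_0|$. Thus $|Tx-y_0|\le Ct^{1/\kappa}$, and
\[
|Tx-Tx_0|\le C\delta(x,x_0)^{1/(1+\kappa)}\le C|x-x_0|^{1/(1+\kappa)} .
\]
This proof and that of Lemma \ref{engulf} use only upper and lower bounds on the two densities. So they apply also with $\Omega$ and $Y$ exchanged.
\end{proof}

\begin{prop}[Global H\"older estimate]\label{Holder}
If $v$ is as in Proposition \ref{Linfty}, then $\|v\|_{C^\alpha(\Yb)}\le C$ for some $\alpha>0$ and $C$.
\end{prop}

\begin{proof}
Fix $x_0\in\Ob$ and $h>0$, and write $S_h=S(x_0,h)$. Put $H=\kappa^2(\kappa+1)h$ and $N=3\kappa^4(\kappa+1)$.

\emph{Claim. There is $\theta\in(0,1)$ with the following property. Let $z\in C^2(\Ob)$ satisfy the Neumann condition, with $z\ge0$ and $Lz\le\theta/h$ in $S_{Nh}$. If $z\ge1$ on at least half of $S_H$ with respect to $\mu$, then $z\ge\theta$ in $S_h$.}

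We begin with Moser's logarithmic estimate. Let $\eta=(2-d_{x_0}/(\kappa H))_+$, and note that $d_{x_0}(Tx)=\delta(x_0,x)$. By Lemma \ref{engulf}, $\eta\ge1$ on $S_H$ and $\eta$ is supported in $S_{Nh}$. Integrating by parts and using both inequalities of Lemma \ref{dual}, we get
\[
\int|\nabla\eta|^2d\mu=-\frac1{\kappa H}\int\langle\nabla\eta,\nabla d_{x_0}\rangle\,d\mu\le\frac1{\kappa H}\int\eta\,Ld_{x_0}\,d\mu\le\frac Ch\,\mu(S_{Nh}).
\]
Let $f=\log(z+\theta)$. The Neumann condition gives
\[
\int\big(\eta^2|\nabla f|^2-2\eta\langle\nabla\eta,\nabla f\rangle\big)d\mu=\int\frac{\eta^2Lz}{z+\theta}\,d\mu\le\frac4h\,\mu(S_{Nh}).
\]
Hence $\int_{S_H}|\nabla f|^2d\mu\le C\mu(S_{Nh})/h$. By Lemma \ref{poincare},
\[
\int_{S_H}|f-f_{S_H}|^2d\mu\le C\mu(S_h).
\]
Since $f\ge0$ on half of $S_H$, we have $f_{S_H}\ge-C$. For small $\theta$, the set $F=S_H\cap\{z<(\kappa+1)\theta\}$ therefore satisfies
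\begin{equation}\label{small}
\mu(F)\le C|\log\theta|^{-2}\mu(S_h).
\end{equation}

Now suppose that $z(x_1)<\theta$ for some $x_1\in S_h$. For $a\in S_h\cap\Omega$, let $x$ minimize $\delta(a,\cdot)+(h/\theta)z$ on the compact set $\{\delta(\cdot,x_0)\le H\}$. The value at $x_1$ is less than $(\kappa+1)h$. So
\[
z(x)<(\kappa+1)\theta,\qquad\delta(a,x)<(\kappa+1)h .
\]
By Lemma \ref{engulf}, both $x$ and $x_0$ lie in $S(a,\kappa(\kappa+1)h)$. By the same lemma, $\delta(x,x_0)<H$. Thus $x\in F$, and $Tx$ is a local minimum point of $d_a+(h/\theta)z$ relative to $\Yb$. Lemma \ref{contact} gives $\mu(S_h)\le C\mu(F)$. This contradicts \eqref{small} if $\theta$ is small, and the claim is proved.

Let $\omega=\osc_{S_{Nh}}v$. If $\omega\ge2h/\theta$, the claim applies to one of the functions $\frac2\omega(v-\inf_{S_{Nh}}v)$ and $\frac2\omega(\sup_{S_{Nh}}v-v)$. So in all cases
\[
\osc_{S_h}v\le\Big(1-\frac\theta2\Big)\osc_{S_{Nh}}v+\frac{2h}\theta .
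\]
Iteration and Proposition \ref{Linfty} give $|v(x)-v(x_0)|\le C\delta(x,x_0)^\alpha$. Finally, $\delta(x,x_0)=d(x,Tx_0)-d(x,Tx)\le C|Tx-Tx_0|$.
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{global}}\label{sec3}

\emph{In this section $\e$ is fixed. Constants may depend on $\e$ and on the data in {\rm(B1)--(B4)}. The exponent $\alpha$ may decrease from one statement to the next.}

\subsection{Uniform bounds for $u$ and reduction to the distribution of products}
By (B1), $|\Omega\cap B_r(x)|\ge r^n/C$ for $x\in\Ob$ and $r\le1$. Let $u\in\cU_\varphi$ and $m=\min(u-\varphi)$. Since $u-\varphi$ is Lipschitz, the last integral in \eqref{Je} is infinite if $m=0$. For the same reason, $\int\lambda\,d\mu\ge1/(Cm)$ if $0<m\le1$.

Adding a constant $t$ to $u$ increases $J$ by $t$ and leaves $\rho_u$ unchanged. So the sum of the first and last terms of \eqref{Je} is strictly convex in $t$, and it tends to $+\infty$ at both ends of the admissible range. Its minimum is characterized by
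\begin{equation}\label{norm}
\int_\Omega\lambda\,d\mu=1 .
\end{equation}
This condition implies
\begin{equation}\label{minbound}
C^{-1}\le\min_{\Ob}(u-\varphi)\le\e,\qquad\|u\|_{C^{0,1}}+\|\lambda\|_{C^{0,1}}\le C .
\end{equation}

For a probability measure $\rho$ on $\Yb$, let $u_\rho$ be its potential normalized by \eqref{norm}, and let
\[
\cG(\rho)=\int_{\Yb}(c-u_\rho^*)\,d\rho+\frac\e n\int_\Omega\Big(\frac\e{u_\rho-\varphi}\Big)^nd\mu .
\]
The minimizers of $J_\e$ are exactly the functions $u_\rho$ for which $\rho$ minimizes $\cG+\e\Ent$. By (F1) and \eqref{minbound}, $\cG$ is weakly continuous. The entropy is weakly lower semicontinuous, and finite for some $\rho$. Hence a minimizer exists.

Next we differentiate $\cG$. Differentiation of potentials along paths of densities goes back to Loeper \cite{Lo}; see \cite{LM} for a recent use in stability theory.

\begin{lem}\label{derivative}
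Let the data be regular, and let $u=u_\rho$. Let $V\in C^2(\Ob)$ be the solution of
\begin{equation}\label{adjoint}
-LV=1-\lambda\ \text{ in }\Omega,\qquad W^{ij}D_iV\,\nu_j=0\ \text{ on }\p\Omega,\qquad\int V\,d\mu=0 .
\end{equation}
Then, for smooth $\sigma$ with $\int_Y\sigma=0$,
\[
\frac d{dt}\Big|_{t=0}\cG(\rho+t\sigma)=\int_Y(c-u^*+V)\,\sigma\,dy .
\]
\end{lem}

\begin{proof}
The solution $V$ exists by \eqref{norm} and Schauder theory, since $\lambda$ is Lipschitz. Let a dot denote the derivative at $t=0$. We have $\dot u^*(Tx)=-\dot u(x)$ and $\dot T=b_{xy}^{-1}D\dot u$. The first identity gives
\[
\dot\cG=\int_Y(c-u^*)\sigma\,dy+\int_\Omega(1-\lambda)\dot u\,d\mu .
\]
Regard $V$ as a fixed function on $\Yb$, and differentiate $\int V(\rho+t\sigma)\,dy=\int V(T_tx)\,d\mu$. Using \eqref{DT} and \eqref{adjoint}, we find
\[
\int_YV\sigma\,dy=\int_\Omega D_yV\cdot b_{xy}^{-1}D\dot u\,d\mu=\int_\Omega\langle\nabla V,\nabla\dot u\rangle\,d\mu=\int_\Omega(1-\lambda)\dot u\,d\mu .\qedhere
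\]
\end{proof}

We now approximate the given data by regular data. If the second alternative in (B3) holds, let $\Omega_j=\Omega$ and $Y_j=Y$. Otherwise $b=x\cdot y$, and we take smooth uniformly convex domains $\Omega_j,Y_j$ decreasing to $\Ob,\Yb$. Extend $\log\gamma$, $c$ and $\varphi$ to Lipschitz functions on $\R^n$. Choose smooth probability densities $\gamma_j$ on $\overline{\Omega}_j$ with $\log\gamma_j$ bounded in $C^{0,1}$ and $\gamma_j-\gamma\to0$ uniformly. The constants of Section \ref{sec2} and of \eqref{minbound} are uniform in $j$. Let $\cG_j$ be the corresponding functionals.

Let $\rho^0,\rho^1$ be probability densities on $Y$. Choose smooth positive probability densities $\rho^i_j$ on $\overline Y_j$ with $\rho^i_j\to\rho^i$ in $L^1(\R^n)$, all densities being extended by zero. If $\log\rho^i$ is bounded in $L^\infty$ or in $C^\alpha$, extension and mollification let us keep such a bound for $\log\rho^i_j$. By (F1) and \eqref{minbound}, the normalized potentials and their $b$-transforms converge uniformly. So $\cG_j(\rho_j^i)\to\cG(\rho^i)$. Lemma \ref{derivative} and the mean value theorem yield
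\begin{equation}\label{mvt}
\cG(\rho^1)-\cG(\rho^0)=\lim_{j\to\infty}\int_{Y_j}(c-u_j^*+V_j)(\rho_j^1-\rho_j^0)\,dy .
\end{equation}
Here $u_j$ and $V_j$ are the normalized potential and the solution of \eqref{adjoint} for some density $\rho_j$ on the segment from $\rho_j^0$ to $\rho_j^1$.

\subsection{Hessian determinant bounds}
From now on $\rho$ is a minimizer of $\cG+\e\Ent$, and $u=u_\rho$.

\begin{lem}\label{detbound}
We have $|\log\rho|\le C$ a.e.\ in $Y$.
\end{lem}

\begin{proof}
By Proposition \ref{Linfty} and \eqref{minbound}, we have $|c-u_j^*+V_j|\le C_1$ in \eqref{mvt}, whatever $\rho^0$ and $\rho^1$ are. Thus
\[
|\cG(\rho^1)-\cG(\rho^0)|\le C_1\|\rho^1-\rho^0\|_{L^1}.
\]
Let $0<a<a'$ be such that $E=\{\rho\le a\}$ and $E'=\{\rho\ge a'\}$ have positive measure in $Y$. Let $\sigma=\chi_E/|E|-\chi_{E'}/|E'|$. For small $t>0$, convexity of $s\log s$ gives
\[
\frac{\Ent(\rho+t\sigma)-\Ent(\rho)}t\le\int\sigma\log(\rho+t\sigma)\,dy\le\log\frac{a+t/|E|}{a'-t/|E'|}.
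\]
Using minimality and letting $t\to0$, we get $\e\log(a'/a)\le2C_1$. Hence $\operatorname{ess\,sup}\rho\le e^{2C_1/\e}\operatorname{ess\,inf}\rho$. Since $\int\rho=1$, the lemma follows.
\end{proof}

Apply Lemma \ref{biHolder} to regular approximations of $\rho$ with uniformly bounded logarithms. Along a subsequence, $T_j$ and $T_j^{-1}$ converge uniformly to mutually inverse H\"older maps. Since $Du_j=b_x(x,T_j)$, it follows that $u\in C^{1,\alpha}(\Ob)$ and that $T:\Ob\to\Yb$ is a homeomorphism. By invariance of domain, $T(\Omega)=Y$.

\begin{lem}\label{variation}
Let $\sigma\in L^\infty(Y)$ have integral zero. There is a sequence of regular approximations, with $\rho_j\to\rho$ in $L^1$ and $|\log\rho_j|\le C$, for which $V_j$ converges uniformly on $\Yb$ to a function $V_\sigma$ satisfying
\begin{equation}\label{varineq}
\int_Y\sigma\,(\e\log\rho+c-u^*+V_\sigma)\,dy\ge0,\qquad\|V_\sigma\|_{C^\alpha(\Yb)}\le C_2 .
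\end{equation}
Here $\alpha$ and $C_2$ do not depend on $\sigma$. If $\log\rho$ and $\sigma$ are H\"older continuous, the functions $\log\rho_j$ can be taken uniformly H\"older continuous.
\end{lem}

\begin{proof}
Let $t_m\downarrow0$ with $t_m|\sigma|\le\rho/2$. Use \eqref{mvt} with $\rho^0=\rho$ and $\rho^1=\rho+t_m\sigma$. For each $m$, choose $j=j(m)\ge m$ so large that $\|\rho^i_j-\rho^i\|_{L^1}\le1/m$ and
\[
\Big|\frac{\cG(\rho+t_m\sigma)-\cG(\rho)}{t_m}-\int_Y(c-u_j^*+V_j)\sigma\,dy\Big|\le\frac1m .
\]
Along this sequence $\rho_j\to\rho$, so $u_j^*\to u^*$ uniformly. By Lemma \ref{detbound}, the bound on $\log\rho_j$ is independent of $\sigma$. Proposition \ref{Holder} then gives a subsequence with $V_j\to V_\sigma$, and the bound in \eqref{varineq}. The difference quotients of the entropy tend to $\int\sigma\log\rho$. Minimality gives the inequality.
\end{proof}

Let $y,y'\in Y$ be Lebesgue points of $\log\rho$. Take $\sigma=(\chi_{B_r(y)}-\chi_{B_r(y')})/|B_r|$ in \eqref{varineq} and let $r\to0$. Since $c-u^*$ is Lipschitz, we obtain
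\[
\e\big(\log\rho(y')-\log\rho(y)\big)\le C|y-y'|^\alpha .
\]
So $\log\rho\in C^\alpha(\Yb)$, and Theorem \ref{main}(i) is proved.

\subsection{Completion of the proof of Theorem \ref{main}}
By (F3), $u\in C^{2,\alpha}_{\rm loc}(\Omega)$ and $W>0$. Also $w=\rho\circ T$, so the function \eqref{V} is $V=u^*-c-\e\log\rho$ as a function of $y$.

\emph{Step 1: $V_\sigma$ satisfies \eqref{weak} when $\sigma$ is smooth.}
Take the sequence of Lemma \ref{variation}. By Lemma \ref{biHolder} and (F3), $W_j\to W$ locally uniformly in $\Omega$. Also $\lambda_j\to\lambda$ uniformly. By Proposition \ref{Linfty}, the energies of $V_j$ are at most a constant $C_3$ independent of $\sigma$. Hence $V_j\to V_\sigma$ weakly in $H^1_{\rm loc}(\Omega)$, and $\int|\nabla V_\sigma|^2d\mu\le C_3$.

To control the boundary layer, we show that for each $\tau>0$ there is $\Omega'\Subset\Omega$ with
\begin{equation}\label{tight}
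\limsup_{j\to\infty}\int_{\Omega_j\setminus\Omega'}\tr(W_j^{-1})\,\gamma_j\,dx\le C\tau .
\end{equation}
The maps $Du_j^*=b_y(T_j^{-1}y,y)$ are equicontinuous and converge. So there is a smooth vector field $Z$ with $|Du_j^*-Z|\le\tau$ on $\overline Y_j$ for large $j$. Let $Y'\Subset Y$ be a slightly smaller dilate of $Y$ in a fixed chart. The perimeters of $Y'$ and $Y_j$ are uniformly bounded. Choose $\Omega'\Subset\Omega$ containing $T_j^{-1}(Y')$ for large $j$. By \eqref{DT} and the divergence theorem, the integral in \eqref{tight} is at most
\[
C\int_{Y_j\setminus Y'}\tr M_j\,dy\le C\int_{Y_j\setminus Y'}(\Delta u_j^*+C)\,dy\le C\tau+C\big(1+\|\Div Z\|_{L^\infty}\big)|Y_j\setminus Y'| .
\]
Taking $Y'$ close to $Y$ proves \eqref{tight}. Fatou's lemma now gives $\tr W^{-1}\in L^1(\Omega)$. By \eqref{tight}, the energy bound and the Cauchy--Schwarz inequality, we may pass to the limit in the weak form of \eqref{adjoint}. So \eqref{weak} holds for $V_\sigma$.

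\emph{Step 2: $V$ satisfies \eqref{weak}.}
Let $\cK$ be the set of functions $v\in C(\Yb)$ such that $v\circ T\in H^1_{\rm loc}(\Omega)$,
\[
\|v\|_{C^\alpha(\Yb)}\le C_2,\qquad\int_\Omega|\nabla v|^2\,d\mu\le C_3,
\]
and \eqref{weak} holds with $v$ in place of $V$. This set is convex. It is compact in $C(\Yb)$, by the Arzel\`a--Ascoli theorem, weak compactness in the energy norm, and $\tr W^{-1}\in L^1$. By \eqref{varineq} and Step 1,
\[
\int V\sigma\le\max_{v\in\cK}\int v\,\sigma
\]
for all smooth $\sigma$ of integral zero. Since $\cK$ is compact, weak-$*$ approximation extends this inequality to all signed measures on $\Yb$ of total mass zero. So no continuous linear functional separates $V$ from the closed convex set $\cK+\R$. By the Hahn--Banach theorem, $V\in\cK+\R$. This proves \eqref{weak}.

\emph{Step 3: higher regularity.}
We have obtained the system
\begin{equation}\label{boot}
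D_i(\gamma W^{ij}D_jV)=\gamma(\lambda-1),\qquad
\det W=\gamma\,|\det b_{xy}(x,T)|\,e^{(V+c(T)-b(x,T)+u)/\e}.
\end{equation}
The first equation is locally uniformly elliptic with H\"older coefficients. So $V\in C^{1,\alpha}_{\rm loc}$ by \cite[Section 8.11]{GT}, and (ii) is proved.

Suppose that the data are of class $C^{k,\beta}$ and that $u\in C^{i+2,\alpha}_{\rm loc}$, with $0\le i<k$ and $\alpha\le\beta$. The first equation gives $V\in C^{i+1,\alpha}_{\rm loc}$. The right hand side of the second is then in $C^{i+1,\alpha}_{\rm loc}$, and Schauder theory gives $u\in C^{i+3,\alpha}_{\rm loc}$. After the first step $u$ is $C^3$, so we can restart with $\alpha=\beta$. This proves (iii).

\emph{Step 4: uniqueness.}
Let $u$ and $\tilde u$ be minimizers. By \eqref{concave}, formula \eqref{entropy} applies on the segment joining them. By \eqref{concave}, the concavity of $\log\det$ and the convexity hypothesis, $J+\e\Ent$ is convex on this segment. The last term of \eqref{Je} is strictly convex. Hence $u=\tilde u$. \qed

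\subsection{Proof of Theorem \ref{global}}
By Theorem \ref{main}(i) and (F3), $u\in C^{2,\alpha}(\Ob)$. It is uniformly convex, since $\det D^2u$ is bounded from below. So $V\in H^1(\Omega)$, and \eqref{weak} is a uniformly elliptic conormal problem with H\"older coefficients. Let $\psi$ be a smooth defining function of $Y$. The condition $\psi(Du)=0$ on $\p\Omega$ is strictly oblique, because $\nu^*(Du)$ is a positive multiple of $(D^2u)^{-1}\nu$. Global Schauder theory for conormal and oblique problems therefore applies to \eqref{boot}. The iteration of Step 3 gives $u\in C^{k+2,\beta}(\Ob)$ and $V\in C^{k,\beta}(\Ob)$. Now \eqref{weak} gives \eqref{sysRC}.

Let $c$ be convex, and let $v\in C^3(\Ob)$ be any uniformly convex solution with $v>\varphi$ on $\Ob$. Let $U,w,\lambda$ now refer to $v$, and put $\zeta=u-v$. Use \eqref{entropy}, integrate by parts with $D_jU^{ij}=0$, and apply \eqref{sysRC}. This gives
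\begin{align*}
\frac d{ds}\Big|_{s=0^+}J_\e(v+s\zeta)
&=\int_\Omega\Big[\gamma\,(Dc(Dv)-x)\cdot D\zeta+\gamma(1-\lambda)\zeta-\e wU^{ij}D_{ij}\zeta\Big]dx\\
&=-\e\int_{\p\Omega}w\,U\nu\cdot(Du-Dv)\,dS .
\end{align*}
The vector $U\nu$ is an outer normal to $Y$ at $Dv$, and $Du\in\Yb$. So the derivative is nonnegative. By convexity $J_\e(v)\le J_\e(u)$. Hence $v=u$, by Theorem \ref{main}. \qed

\section{Proofs of Theorem \ref{approx} and Corollary \ref{corRC}}\label{sec4}

\begin{proof}[Proof of Theorem \ref{approx}]
By (F1) and the identity $J(u+t)=J(u)+t$, problem \eqref{J} has a minimizer $u_0$.

(i) Approximate $\rho_{u_0}$ weakly by bounded densities, and add small constants to their potentials. For each $\tau>0$, this produces $v\in\cU$ with $\min(v-\varphi)>0$, $\Ent(\rho_v)<\infty$ and $J(v)\le J(u_0)+\tau$. Since $\Ent\ge-\log|Y|$,
\[
J(u_\e)-\e\log|Y|\le J_\e(u_\e)\le J_\e(v)\longrightarrow J(v)\qquad\text{as }\e\to0 .
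\]
So $J(u_\e)\to J(u_0)$. The functions $u_\e$ are uniformly Lipschitz, and $0<\min(u_\e-\varphi)\le\e$. Compactness and the continuity of $J$ give (i).

(ii) Let $v_s=(1-s)u_\e+su_0\in\cU_\varphi$, where $0<s<1$. The hypothesis gives
\[
J(v_s)\le(1-s)J(u_\e)+sJ(u_0).
\]
By \eqref{concave}, $W_{v_s}\ge(1-s)W_{u_\e}>0$ a.e. Replacing $u_\e$ by $v_s$ changes $\log|\det b_{xy}(x,T)|$ by at most $Ks$. Here $K$ depends only on $b,\Omega,Y$, and $K=0$ if $b=x\cdot y$. So \eqref{entropy} gives
\[
\Ent(\rho_{v_s})\le\Ent(\rho_{u_\e})-n\log(1-s)+Ks .
\]
Finally, $v_s-\varphi\ge(1-s)(u_\e-\varphi)$. By \eqref{norm} and H\"older's inequality, the last integral in \eqref{Je} is at most $1$ for $u_\e$. Therefore
\[
0\le J_\e(v_s)-J_\e(u_\e)\le s\big(J(u_0)-J(u_\e)\big)+\e\Big[-n\log(1-s)+Ks+\frac{(1-s)^{-n}-1}n\Big].
\]
Divide by $s$ and let $s\to0$ to obtain \eqref{gap}.

To see that $n+1$ is sharp, take $b=x\cdot y$, $\Omega=B_r$ with $r\le\frac12$, $\gamma$ constant, $\varphi=0$, $Y=B_1$ and $c(y)=|y|$. Then $J$ is positively homogeneous, $J(u)\ge\frac12\int|Du|\,d\mu$ for $u\ge0$, and $\min J=0$. The function $v_\e=u_\e/\e$ minimizes
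\[
I(v)=J(v)+\Ent(\rho_v)+\frac1n\int v^{-n}d\mu
\]
among convex $v\ge0$ with $|Dv|\le1/\e$. The minimum value is monotone in $\e$. It is bounded below, because $\Ent(\rho)+\frac12\int|y|\,d\rho$ is. So it converges as $\e\to0$. For fixed $s>1$ it follows that $I(sv_\e)\ge I(v_\e)-o(1)$, that is,
\begin{equation}\label{sharp}
(s-1)J(v_\e)\ge n\log s+\frac{1-s^{-n}}n\int v_\e^{-n}d\mu-o(1).
\end{equation}
We have $\min v_\e\le1$ by \eqref{minbound}, and $\int|Dv_\e|\,d\mu\le2(n+1)$ by \eqref{gap}. Let $\bar v=\int v_\e\,d\mu$. Convexity and the Poincar\'e inequality give
\[
\bar v-\min v_\e\le C(n)\int|v_\e-\bar v|\,d\mu\le C(n)\,r .
\]
By Jensen's inequality, $\int v_\e^{-n}d\mu\ge(1+C(n)r)^{-n}$. Letting $\e\to0$ and then $s\to1$ in \eqref{sharp}, we find
\[
\liminf_{\e\to0}\frac{J(u_\e)}\e\ge n+(1+C(n)r)^{-n}.
\]
The right hand side tends to $n+1$ as $r\to0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corRC}]
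We first bound the products, by raising every price that lies far below cost. Let $\ell$ be the Lipschitz constant of $\varphi$, and take all Legendre transforms over $\Omega$. Choose $K_0$ with $c-K_0\le\varphi^*$ on $\{|y|\le\ell\}$. Given a convex $u\in W^{1,q}(\Omega)$ with $u\ge\varphi$, let
\[
\tilde u(x)=\max_{y\in\R^n}\big[x\cdot y-\max\{u^*(y),c(y)-K_0\}\big].
\]
Then $\tilde u\le u$. Taking $y\in\p\varphi(x)$ and using $u^*\le\varphi^*$ shows that $\tilde u\ge\varphi$.

Write $\pi_u=x\cdot Du-u-c(Du)$, so that $\Phi(u)=-\int\pi_u\,d\mu$. At a point where $u$ and $\tilde u$ are differentiable, the maximum above is attained at $y=D\tilde u(x)$. So $\pi_{\tilde u}(x)\ge-K_0$. If also $\pi_u(x)\ge-K_0$, then the choice $y=Du(x)$ shows that $\tilde u(x)=u(x)$. In that case the gradients agree, and $\pi_{\tilde u}(x)=\pi_u(x)$. Therefore $\Phi(\tilde u)\le\Phi(u)$. Moreover $c(D\tilde u)\le K_0+x\cdot D\tilde u-\varphi$, which gives $|D\tilde u|\le R_0(q,\Omega,\varphi)$.

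For $Y=B_R$, the set $\cU$ consists of the convex functions with $|Du|\le R$, and $J=\Phi$ on it. So if $R\ge R_0$, a minimizer $u_0$ of \eqref{J} also minimizes \eqref{RC}. The minimizer of \eqref{RC} is unique, because $c$ is strictly convex and every minimizer satisfies $\inf(u-\varphi)=0$. The bound on $\Phi(u_\e)-\Phi(u_0)$ is \eqref{gap}.

Let $s\ge\max\{2,q\}$. On $B_R$ we have $c(y')\ge c(y)+Dc(y)\cdot(y'-y)+C^{-1}|y'-y|^s$. The first variation of $\Phi$ at $u_0$ in the direction $u_\e-u_0$ is nonnegative. Hence
\[
\int_\Omega|Du_\e-Du_0|^s\,dx\le C\big(\Phi(u_\e)-\Phi(u_0)\big)\le C\e .
\]
If $s>n$, Morrey's inequality gives $\osc_\Omega(u_\e-u_0)\le C\e^{1/s}$. We have $u_\e-u_0\ge0$ at a minimum point of $u_0-\varphi$. By \eqref{minbound}, $u_\e-u_0\le\e$ at a minimum point of $u_\e-\varphi$. The uniform estimate follows.
\end{proof}

\end{document}
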